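\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{On the number of extremal quadratic forms: a short proof}
\end{Large}

\vskip+1cm

\begin{small}
{\bf Abstract:}
We give a short proof of Moshchevitin's lower bound for the number of extremal,
and hence of perfect, quadratic forms in $n$ variables. Apart from linear algebra
and calculus it uses only Bertrand's postulate.
\end{small}

\vskip+0.5cm
{\bf 1. Introduction.}
\vskip+0.3cm

Consider a positive definite quadratic form in $n$ variables and its arithmetic minimum,
$$
Q({\bf x})=\sum_{i,j=1}^n q_{i,j}x_ix_j \quad (q_{i,j}=q_{j,i}),
\qquad
m_Q=\min_{{\bf x}\in\mathbb{Z}^n\setminus\{{\bf 0}\}}Q({\bf x}).
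$$
The forms {\it equivalent} to $Q$ are the forms $Q(\mathfrak{U}{\bf x})$ with
$\mathfrak{U}\in{\rm GL}_n(\mathbb{Z})$. One calls $Q$ {\it perfect} if it can be
recovered from $m_Q$ and the integer vectors at which $m_Q$ is attained. One calls it
{\it extremal} if $m_{Q'}<m_Q$ for every form $Q'\neq Q$ which has the same determinant
and is sufficiently close to $Q$. We write $P_n$ and $E_n$ for the numbers of perfect
and of extremal forms, counted up to equivalence and positive scalar factors.
By the classical theory of Korkine and Zolotareff \cite{KZ} and Vorono\"{\i} \cite{V},
$$
E_n\le P_n<\infty .
$$

Perfect forms have been enumerated for $n\le 9$, see \cite{DSV,DW}. For large $n$,
Bacher \cite{B} showed that $P_n>\exp(n^{1-\varepsilon})$ for every fixed
$\varepsilon>0$, and van Woerden \cite{W} showed that $P_n\le\exp(O(n^2\log n))$.
The following theorem of Moshchevitin \cite{M1} then determined the order of growth
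of $\log E_n$ and $\log P_n$.

\vskip+0.3cm
{\bf Theorem 1.} {\it As $n\to\infty$,
$$
E_n\ge\exp\left(\frac{n^2\log n}{2}-O(n^2)\right).
$$}

Our purpose is to simplify its proof. We keep the construction of \cite{M1}: enlarge
a root lattice by a large prime index $p$ without creating new short vectors.
The most laborious part of \cite{M1} is to show that few of the enlarged lattices
$\mathcal{L}\supset{\bf A}_n$ are isometric to one another. This is done by recovering
${\bf A}_n$ from the $p$-part of the group $\mathcal{L}/(n+1)\mathcal{L}^*$, which is
shown to be cyclic under an additional condition modulo $p$. The sequel \cite{M2}
takes the same route.

We observe that this whole part can be dropped if one discards the lattices with new
short vectors {\it before} comparing lattices. In each remaining lattice the roots are
exactly the shortest vectors, so every isometry between two such lattices permutes the
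roots. Dual lattices, the structure theory of Abelian groups, the condition modulo $p$
and the order of the automorphism group are then no longer needed.
We also replace ${\bf A}_n$ by ${\bf D}_n$, which has full rank in $\mathbb{Z}^n$.
Extremality can then be checked in a few lines instead of being quoted, and the count
of lattice points reduces to a one-dimensional sum.

Sections 2--5 contain the complete proof. No statement of \cite{M1} or \cite{M2} is
used in it.

\vskip+0.3cm
{\bf 2. Lattice ${\bf D}_n$.}
\vskip+0.3cm

Let $n\ge3$ and let ${\bf e}_1,\dots,{\bf e}_n$ be the standard basis of
$\mathbb{R}^n$. Put
$$
{\bf D}_n=\{{\bf x}\in\mathbb{Z}^n:\ x_1+\dots+x_n\ \text{is even}\},
\qquad
\Omega=\{{\bf x}\in\mathbb{R}^n:\ |{\bf x}|^2\le2\},
$$
$$
R=\{\pm{\bf e}_i\pm{\bf e}_j:\ 1\le i<j\le n\}.
$$
The set $R$ of {\it roots} spans $\mathbb{R}^n$ and has fewer than $2n^2$ elements.
We call a lattice $\mathcal{L}\subset\mathbb{R}^n$ {\it good} if
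$$
\mathcal{L}\cap\Omega=R\cup\{{\bf 0}\}.
$$
The lattice ${\bf D}_n$ is good, since the only other integer points of $\Omega$ are
the vectors $\pm{\bf e}_i$.

\vskip+0.3cm
{\bf 3. Quadratic forms of good lattices.}
\vskip+0.3cm

For each good lattice $\mathcal{L}$ fix a matrix $\mathfrak{A}$ with
$\mathcal{L}=\mathfrak{A}\mathbb{Z}^n$ and put
$Q_{\mathcal{L}}({\bf x})=|\mathfrak{A}{\bf x}|^2$. All these forms have minimum $2$,
so scalar factors play no role when we compare them.

\vskip+0.3cm
{\bf Lemma 1.} {\it If $\mathcal{L}$ is good, then $Q_{\mathcal{L}'}$ is equivalent to
$Q_{\mathcal{L}}$ for at most $(2n^2)^n$ good lattices $\mathcal{L}'$.}

\vskip+0.3cm
Proof. Let $\mathcal{L}'=\mathfrak{A}'\mathbb{Z}^n$ be good, and suppose that
$|\mathfrak{A}'{\bf x}|=|\mathfrak{A}\mathfrak{U}{\bf x}|$ identically, with
$\mathfrak{U}\in{\rm GL}_n(\mathbb{Z})$. Then
$\mathfrak{O}=\mathfrak{A}'(\mathfrak{A}\mathfrak{U})^{-1}$ is orthogonal and
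$\mathcal{L}'=\mathfrak{O}\mathcal{L}$. So $\mathfrak{O}$ maps $\mathcal{L}\cap\Omega$
onto $\mathcal{L}'\cap\Omega$, that is, it permutes $R$. Since $\mathfrak{O}$ is
determined by the images of $n$ fixed linearly independent roots, there are at most
$|R|^n$ possibilities for $\mathfrak{O}$, and hence for $\mathcal{L}'$. $\Box$

\vskip+0.3cm
The extremality of ${\bf D}_n$ is classical (see \cite{Mar}, Ch. 4), and the passage
from a root lattice to a larger lattice corresponds to Lemma 3 of \cite{M1}. We verify
both at once, by the usual argument for sufficiency in Vorono\"{\i}'s criterion.

\vskip+0.3cm
{\bf Lemma 2.} {\it If $\mathcal{L}$ is good, then $Q_{\mathcal{L}}$ is extremal.}

\vskip+0.3cm
Proof. For a symmetric matrix $\mathfrak{H}=(h_{i,j})$, the values of
${\bf r}^\top\mathfrak{H}{\bf r}$ at the roots are $h_{i,i}+h_{j,j}\pm2h_{i,j}$, $i<j$.
If they all vanish, then $h_{i,j}=0$ and $h_{i,i}=-h_{j,j}=h_{k,k}=-h_{i,i}$ for all
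distinct $i,j,k$, so $\mathfrak{H}=0$. Therefore
$$
\|\mathfrak{H}\|=\sum_{{\bf r}\in R}|{\bf r}^\top\mathfrak{H}{\bf r}|
$$
is a norm on the space of symmetric matrices.

A form $Q'\neq Q_{\mathcal{L}}$ close to $Q_{\mathcal{L}}$ can be written as
$Q'({\bf x})=(\mathfrak{A}{\bf x})^\top(\mathfrak{I}+\mathfrak{H})(\mathfrak{A}{\bf x})$,
where $\mathfrak{I}$ is the identity matrix and $\mathfrak{H}\neq0$ is symmetric and
small. Suppose that $m_{Q'}\ge2$. As $R\subset\mathcal{L}$, we get
${\bf r}^\top\mathfrak{H}{\bf r}\ge0$ for all ${\bf r}\in R$, whence
$$
\|\mathfrak{H}\|=\sum_{i<j}4(h_{i,i}+h_{j,j})=4(n-1)\,{\rm tr}\,\mathfrak{H}.
$$
For sufficiently small $\mathfrak{H}$ it follows that
$$
\frac{\det Q'}{\det Q_{\mathcal{L}}}=\det(\mathfrak{I}+\mathfrak{H})
=1+\frac{\|\mathfrak{H}\|}{4(n-1)}+O_n(\|\mathfrak{H}\|^2)>1 .
$$
Thus every nearby form $Q'\neq Q_{\mathcal{L}}$ with the same determinant has
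$m_{Q'}<2$. $\Box$

\vskip+0.3cm
{\bf 4. Lattice points in a ball.}
\vskip+0.3cm

The next estimate is the standard one with Gaussian weights (compare \cite{MO}).

\vskip+0.3cm
{\bf Lemma 3.} {\it If $p\ge\sqrt n$, then $\Omega$ contains at most $(8p/\sqrt n)^n$
points of $\frac1p\mathbb{Z}^n$.}

\vskip+0.3cm
Proof. The positive function $\exp\left(\frac n2-\frac n4|{\bf x}|^2\right)$ is at least
$1$ on $\Omega$. Its sum over $\frac1p\mathbb{Z}^n$ is the $n$-th power of
$$
\sqrt e\,\sum_{k\in\mathbb{Z}}e^{-nk^2/(4p^2)}
\le\sqrt e\left(1+\int_{\mathbb{R}}e^{-nt^2/(4p^2)}\,dt\right)
=\sqrt e\left(1+\frac{2\sqrt\pi\,p}{\sqrt n}\right)
\le\frac{8p}{\sqrt n}.
$$
The last step uses $p\ge\sqrt n$ and $\sqrt e\,(1+2\sqrt\pi)<8$. $\Box$

\vskip+0.3cm
{\bf 5. Proof of Theorem 1.}
\vskip+0.3cm

As in \cite{M1}, we find good lattices by a count of Minkowski--Hlawka type
(see \cite{Cas}, Ch. VI). Let $n\ge256$ and put $X=(\sqrt n/8)^n\ge2^n$.
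By Bertrand's postulate there is a prime $p$ with
$$
X/4\le p\le X/2 .
$$
Then $p\ge\sqrt n$, and Lemma 3 gives
\begin{equation}\label{count}
\left|\Omega\cap\tfrac1p{\bf D}_n\right|\le\frac{p^n}{X}\le\frac{p^{n-1}}2 .
\end{equation}

The vector space $\left(\frac1p{\bf D}_n\right)/{\bf D}_n\cong\mathbb{F}_p^n$ has
$\frac{p^n-1}{p-1}\ge p^{n-1}$ lines through the origin. Their preimages in
$\frac1p{\bf D}_n$ are distinct lattices, and any two of them intersect exactly in
${\bf D}_n$. If one of these lattices is not good, then it contains a point of $\Omega$
outside ${\bf D}_n$, and this point belongs to none of the others. So, by
(\ref{count}), at most $p^{n-1}/2$ of them are not good, and at least $p^{n-1}/2$
are good. Lemmas 1 and 2 now yield
$$
E_n\ge\frac{p^{n-1}}{2\,(2n^2)^n}
\ge\frac{(n/64)^{n(n-1)/2}}{(8n^2)^n}
=\exp\left(\frac{n^2\log n}{2}-O(n^2)\right).\qquad\Box
$$

\begin{thebibliography}{99}

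\bibitem{B}
R. Bacher, On the number of perfect lattices,
J. Th\'eor. Nombres Bordeaux, 30:3 (2018), 917--945.

\bibitem{Cas}
J. W. S. Cassels, An Introduction to the Geometry of Numbers, Springer, 1971.

\bibitem{DSV}
M. Dutour Sikiri\'c, A. Sch\"urmann, F. Vallentin,
Classification of eight-dimensional perfect forms,
Electron. Res. Announc. Amer. Math. Soc., 13 (2007), 21--32.

\bibitem{DW}
M. Dutour Sikiri\'c, W. van Woerden,
The lattice packing problem in dimension 9 by Voronoi's algorithm,
preprint, arXiv:2508.20719 (2025).

\bibitem{KZ}
A. Korkine, G. Zolotareff, Sur les formes quadratiques positives,
Math. Ann., 11 (1877), 242--292.

\bibitem{Mar}
J. Martinet, Perfect Lattices in Euclidean Spaces, Springer, 2003.

\bibitem{MO}
J. E. Mazo, A. M. Odlyzko, Lattice points in high-dimensional spheres,
Monatsh. Math., 110 (1990), 47--61.

\bibitem{M1}
N. Moshchevitin, On the number of perfect positive definite quadratic forms,
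preprint, arXiv:2607.04239 (2026).

\bibitem{M2}
N. Moshchevitin, On eutactic forms, preprint, arXiv:2610.07375 (2026).

\bibitem{V}
G. Vorono\"{\i}, Nouvelles applications des param\`etres continus \`a la th\'eorie des
formes quadratiques. Premier m\'emoire. Sur quelques propri\'et\'es des formes
quadratiques positives parfaites, J. Reine Angew. Math., 133 (1908), 97--178.

\bibitem{W}
W. P. J. van Woerden, An upper bound on the number of perfect quadratic forms,
Adv. Math., 365 (2020), 107031.

\end{thebibliography}
\end{document}
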